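\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx,mathtools,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\cosys}{cosys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{subsection}

\begin{document}

\title{Manifolds from quantum codes without handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Freedman and Hastings that closed, simply connected, stably framed $11$-manifolds exhibit power law $\Z_2$-systolic freedom, with the product of the systoles nearly quadratic in the volume. The code is realized by a simplicial complex, and the manifold is a hypersurface defined by a sum of bump functions, one for each simplex. The construction applies to every LDPC CSS code, whether or not it has a sparse integral lift, and it also works in dimension $8$.

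The fundamental group is killed by an explicit subcomplex of a product of two trees, so no cycle basis is needed.
\end{abstract}

\maketitle

\section{Manifolds from quantum codes without handles}

\subsection{Introduction}
For two decades the quantum LDPC codes of largest distance came from geometry. In 2020 the codes overtook the known manifolds, and Freedman and Hastings \cite{FH} used them to build the first manifolds with power law $\Z_2$-systolic freedom. This paper gives a shorter route from a code to a manifold. We first recall the geometric problem.

Loewner's inequality bounds the squared length of the shortest essential loop on a $2$-torus by a constant times the area. In higher dimensions one may try to bound, by the volume, the product of the least areas of essential cycles of complementary dimensions. Failure of such a bound is called \emph{systolic freedom}. It was found by Gromov for integer coefficients \cite{G}. For $\Z_2$ coefficients it was found in \cite{F,FML}, with a ratio growing like a power of the logarithm of the volume.

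Homology and cohomology have $\Z_2$ coefficients unless we say otherwise. A cycle or cocycle is \emph{essential} if its class is nonzero.

\begin{definition}
For a closed Riemannian manifold $M$, the systole $\sys_k(M)$ is the infimum of the areas of essential smooth singular $k$-cycles in $M$.
\end{definition}

A rate of growth is meaningful only after the scale is fixed. We use the convention of \cite{FH}.

\begin{definition}
A family of Riemannian manifolds is \emph{appropriately scaled} if its sectional curvatures are $O(1)$ in absolute value and its injectivity radii are $\Omega(1)$.
\end{definition}

We prove the main theorem of \cite{FH} (Theorem 1.1.3 there), with the polylogarithm made explicit.

\begin{thm}[Freedman--Hastings]\label{main}
There is an appropriately scaled sequence of closed, simply connected, stably framed Riemannian $11$-manifolds $M_i$, with $H_4(M_i)\neq0$ and volumes $V_i\to\infty$, such that
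\[
\sys_4(M_i)\cdot\sys_7(M_i)=\Omega\bigl(V_i^2/\log^6V_i\bigr).
\]
\end{thm}

Like \cite{FH}, we start from the codes of Panteleev and Kalachev. The four steps that follow in \cite{FH} are each replaced.
\begin{enumerate}
\item There, the fiber bundle structure of the codes is used to lift them sparsely to $\Z$. Here one block matrix identity treats all LDPC codes.
\item There, qubits and stabilizers become compound handles made from punctured spheres and graph complements, and embeddings and framings must be chosen for them. Here each becomes one cell, and the Hurewicz theorem supplies its attaching map.
\item There, $\pi_1$ is killed using a randomized recursive construction of a cycle basis (the decongestion lemma), followed by a coloring and a subdivision. Here the required $2$-complex is given by a formula.
\item There, a metric is assembled handle by handle and compared with the spine and dual spine. Here $M$ is immersed in $\R^{12}$ and defined by one equation, which gives the smooth structure, metric and stable framing together. Each systole is then estimated by an average.
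\end{enumerate}
Besides the codes, the proof uses only classical topology and the area formula.

Several ideas come from earlier work. The plan of building a complex, thickening it and doubling was sketched by Bravyi and Hastings \cite{BH}. It is the ``naive attempt'' of \cite{FH}, set aside there because of spurious homology and unbounded geometry. From \cite{FH} we keep the use of an integral complex, the placement of the code in dimensions $3,4,5$ above auxiliary cells of dimension at most $2$, and the appeal to finitely many local models. Our complex $P$ is essentially Guemard's Tanner cone-complex \cite{Gu1}; related $2$-complexes occur in \cite{Po,LLH}. Guemard also gives a detailed account of the handlebody of \cite{FH} and of the $5$-complex to which it retracts \cite{Gu2}. Binary trees were used in place of the decongestion lemma by Yuan, Cowtan, He, Lin and Williamson \cite{Y}; see Appendix~\ref{trees}. Our thickening is a form of the nerve theorem for convex covers. It is related to the thick embeddings of \cite{GG,MW}, but an immersion is much cheaper than an embedding. The estimate of the $4$-systole, as in \cite{FH}, is the projection argument of Federer and Fleming \cite{FF}.

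\subsection{CSS codes}
A CSS code is a chain complex of $\Z_2$-vector spaces with preferred bases,
\[
\cC:\quad C_2\xrightarrow{\ \de\ }C_1\xrightarrow{\ \de'\ }C_0 .
\]
The basis elements are the $Z$-stabilizers, the $n$ qubits and the $X$-stabilizers, respectively. A based complex over $\Z_2$ or $\Z$ is \emph{sparse} if in each row and column of each boundary matrix the absolute values of the entries sum to $O(1)$. A sparse code is called LDPC. All implied constants in our construction depend only on this sparsity bound.

The \emph{weight} of a mod $2$ chain or cochain is its number of nonzero coordinates. For a based chain complex or a simplicial complex, $\sys_k$ and $\cosys_k$ denote the least weights of an essential mod $2$ $k$-cycle and $k$-cocycle. The distances of the code are $d_Z=\sys_1(\cC)$ and $d_X=\cosys_1(\cC)$. Our input from coding theory is the one used in \cite{FH}.

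\begin{thm}[{\cite[Theorem 1]{PK1}}]\label{codes}
There is a family of LDPC CSS codes with $n\to\infty$, $\dim H_1(\cC)=\Theta(\log n)$ and $\min(d_X,d_Z)=\Theta(n/\log n)$.
\end{thm}

Theorem~\ref{main} will follow from a general translation.

\begin{thm}\label{template}
For every LDPC CSS code $\cC$ on $n\ge2$ qubits with $H_1(\cC)\ne0$, there is a closed, simply connected, stably framed Riemannian $11$-manifold $M$ such that:
\begin{enumerate}
\item $M$ is appropriately scaled;
\item $\vol(M)=\Omega(n)$ and $\vol(M)=O(n\log^2n)$;
\item $H_4(M)\cong H_1(\cC)$;
\item $\sys_4(M)=\Omega(d_Z)$ and $\sys_7(M)=\Omega(d_X)$.
\end{enumerate}
\end{thm}

The corresponding statement in \cite{FH}, Theorem 1.2.1, assumes that $\cC$ has a sparse lift to $\Z$. It also describes a handle decomposition of $M$, which we neither need nor construct.

\subsection{Bounded Local Geometry}
Simplicial complexes are finite, and $\#K$ is the number of simplices of $K$. We say that $K$ has \emph{bounded degree} if each vertex lies in $O(1)$ simplices.

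If degree were no concern, we could realize an integral three-term complex by attaching $3$-, $4$- and $5$-cells to a point. The trouble is that this point touches every cell. We will replace it by a $2$-complex of bounded degree in which each cell touches only a small cone. For finding an attaching map, a cone is as good as a point.

\subsection{Building a $5$-complex $K$ from $\cC$}\label{complex}

\begin{prop}\label{K}
For $\cC$ as in Theorem~\ref{template}, there is a simply connected simplicial complex $K$ of bounded degree and dimension at most $5$, with $n\le\#K=O(n\log^2n)$, such that
\[
H_4(K)\cong H_1(\cC),\qquad \sys_4(K)=\Omega(d_Z),\qquad \cosys_4(K)\ge d_X .
\]
\end{prop}

\begin{proof}
Lemma~\ref{lift} gives a sparse integral complex $E_2\to E_1\to E_0$, with at least $n$ and at most $O(n)$ basis elements, whose mod $2$ reduction has the same $H_1$, $d_Z$ and $d_X$ as $\cC$. Give the basis of $E$ the partial order generated by $u<v$ whenever $u$ occurs in $\de v$. Each element is comparable with $O(1)$ others.

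Let $P$ be the simplicial complex whose simplices are the totally ordered subsets. It has bounded degree and dimension at most $2$. The subcomplex $P_v$ spanned by $\{u:u\le v\}$ is a cone with apex $v$. By Lemma~\ref{cone}, $P$ lies in a simply connected $2$-complex $B$ of bounded degree with $\#B=O(n\log^2n)$.

\smallskip
\noindent\textbf{Attaching the cells.}
For $j=0,1,2$ in turn, and each basis element $v$ of $E_j$ with $\de v=\sum a_uu$, we attach a $(j+3)$-cell $e_v$ with integral cellular boundary $\sum a_ue_u$. Its attaching map will take values in the subcomplex
\[
L_v=P_v\cup\bigcup_{u<v}e_u .
\]
For $j=0$, $L_v$ is a point and the map is constant. For $j=1,2$, the chain $\sum a_ue_u$ is a $(j+2)$-cycle of $L_v$, because $\de\de v=0$. The space $L_v$ is $2$-connected, being a cone with cells of dimension at least $3$ attached. For such a space the Hurewicz map $\pi_i\to H_i(\,\cdot\,;\Z)$ is onto for $i=3$ and $i=4$ \cite[\S4.2]{Hat}. So some map $S^{j+2}\to L_v$ represents the class of this cycle, and we attach $e_v$ along it. Since $\dim L_v\le j+2$, the class determines the cycle, and $e_v$ has the required boundary. Let $K$ be $B$ with all these cells attached.

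We triangulate as we go. Take each attaching map to be simplicial for some triangulation of the sphere. The mapping cone of a simplicial map can be triangulated with the target as a full subcomplex \cite{W}, and this triangulates $L_v\cup e_v$. By induction on $j$, the complex $L_v$ has $O(1)$ simplices, and the cycle has bounded coefficients. So only $O(1)$ pairs (complex, cycle) occur up to isomorphism. Making one fixed choice for each pair, we get $O(1)$ simplices in $e_v$, which completes the induction.

Each vertex lies in $O(1)$ of the complexes $L_v\cup e_v$. Thus $K$ has bounded degree, and $\#K=\#B+O(n)$. It is simply connected because $B$ is. Its cellular chain complex is the direct sum of that of $B$ and a copy of $E$ in degrees $3,4,5$. Hence $H_4(K)\cong H_1(\cC)$.

\smallskip
\noindent\textbf{Comparing weights.}
Evaluating an essential simplicial $4$-cocycle on the $4$-cells gives an essential cellular cocycle of no greater weight. So $\cosys_4(K)\ge d_X$.

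Let $\alpha$ be an essential simplicial $4$-cycle of weight $m$. The simplices of $\alpha$ interior to a $5$-cell $e_v$ form a relative cycle of $(L_v\cup e_v,L_v)$. This pair has $H_4=0$, so we can remove them by adding a boundary in $L_v\cup e_v$. At most $m$ cells need this treatment, and each adds $O(1)$ simplices. The resulting cycle lies in the cellular $4$-skeleton, so it is a sum of whole $4$-cells. Being essential, it contains at least $d_Z$ of them. Hence $d_Z=O(m)$.
\end{proof}

\subsection{Building an $11$-manifold $M$ from $K$}\label{manifold}
From now on $K$ may be any simply connected simplicial complex of bounded degree and dimension at most $5$.

\smallskip
\noindent\textbf{A flat neighborhood of $K$.}
Greedily color the vertices with colors $1,\dots,N$, where $N=O(1)$, so that vertices at distance $1$ or $2$ have different colors. Send each vertex of color $i$ to $\lambda(i,i^2,\dots,i^{11})$, and extend affinely over simplices to get $f:K\to\R^{11}$. Two simplices $\sigma,\tau$ that meet have at most $11$ vertices between them, all of different colors. Their images are affinely independent (Vandermonde), so $f$ is injective on $\sigma\cup\tau$.

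Let $U_\sigma\subset\R^{11}$ be the open $5$-neighborhood of $f(\sigma)$, a convex set. Compact sets with empty intersection have small neighborhoods with empty intersection, and $N$ points span only finitely many simplices. So we can fix $\lambda$, depending only on $N$, so large that whenever some of the $U_\sigma$ have a common point, the corresponding $f(\sigma)$ do too. It follows that
\begin{equation}\label{nerve}
\text{if each $\sigma_i$ meets $\tau$ and }U_\tau\cap\bigcap_iU_{\sigma_i}\neq\varnothing,\quad\text{then }\tau\cap\bigcap_i\sigma_i\ne\varnothing .
\end{equation}
Indeed, some $a\in\tau$ has $f(a)\in f(\sigma_i)$ for all $i$, and injectivity on $\tau\cup\sigma_i$ gives $a\in\sigma_i$.

Take disjoint copies of the $U_\sigma$, and glue $U_\sigma$ to $U_\tau$ along their overlap in $\R^{11}$ whenever $\sigma$ meets $\tau$ in $K$. By \eqref{nerve} this relation is transitive. Call the quotient $U$. It is Hausdorff, since distinct points over the same point of $\R^{11}$ lie in disjoint charts. So $U$ is a flat $11$-manifold immersed in $\R^{11}$. It contains $K$, with $\sigma$ sitting in the chart $U_\sigma$ as $f(\sigma)$.

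By \eqref{nerve} again, the simplices whose charts contain a given $x\in U$ have a common vertex. In particular there are $O(1)$ of them. Let $b(x)$ be their first common vertex in some fixed ordering.

\smallskip
\noindent\textbf{Bump functions.}
Fix a smooth probability density $\eta$ supported in the open unit ball of $\R^{11}$. Fix a smooth function $\chi$ with $\chi=1$ on $(-\infty,2]$, $\chi'<0$ on $(2,3)$ and $\chi=0$ on $[3,\infty)$. Put
\[
g_\sigma=\eta*\dist(\,\cdot\,,f(\sigma)),\qquad \phi_\sigma=\chi\circ g_\sigma .
\]
The function $g_\sigma$ is smooth and convex, and differs from the distance by less than $1$. So $\phi_\sigma$ equals $1$ within distance $1$ of $f(\sigma)$, and vanishes at distance $4$ or more. Regard $\phi_\sigma$ as a function on the chart $U_\sigma$ and extend it by zero to $U$. Define
\[
F=\sum_\sigma\phi_\sigma,\qquad W=\{F\ge\tfrac12\}\subset U,\qquad
M=\{(x,t)\in U\times\R: F(x)=\tfrac12+t^2\}.
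\]
Both $W$ and $M$ are compact, and $K\subset W$. Write $\pr:M\to W$ for the projection.

To map $W$ back to $K$, average $b$ in barycentric coordinates. For $F(x)>0$ set
\[
r(x)=\int\eta(w)\,b(x+w)\,dw .
\]
If $\phi_\sigma(x)>0$, the open unit ball about $x$ lies in $U_\sigma$, where all values of $b$ are vertices of $\sigma$. So the integral makes sense, and
\begin{equation}\label{carry}
\phi_\sigma(x)>0\quad\Longrightarrow\quad r(x)\in\sigma .
\end{equation}
As a mollification of a bounded measurable function, $r$ is smooth in barycentric coordinates, with derivative $O(1)$.

\begin{lemma}\label{retract}
The number $\frac12$ is a regular value of $F$, and $r:W\to K$ is a homotopy inverse of the inclusion.
\end{lemma}

\begin{proof}
For $x\in W$, call $\sigma$ \emph{active} if $\phi_\sigma(x)>0$. By \eqref{carry}, the segment $x_s=(1-s)x+s\,r(x)$, $0\le s\le1$, lies in every active chart. It is therefore well defined in $U$ and continuous in $(x,s)$. For active $\sigma$ we have $g_\sigma(r(x))\le1$, so convexity gives
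\begin{equation}\label{convex}
g_\sigma(x_s)\le(1-s)\,g_\sigma(x)+s .
\end{equation}
Thus $g_\sigma(x_s)\le\max(g_\sigma(x),1)$, and so $\phi_\sigma(x_s)\ge\phi_\sigma(x)$. The last inequality is trivial for inactive $\sigma$. Hence the segment stays in $W$. If $x\in\sigma$, then $\sigma$ is active and the segment stays in $\sigma$. This proves the second assertion.

Suppose $F(x)=\frac12$. Some $\sigma$ is active, and each active $\sigma$ has $2<g_\sigma(x)<3$. By \eqref{convex} and $\chi'<0$, the derivative of $\phi_\sigma(x_s)$ at $s=0$ is then positive. Each inactive $\phi_\sigma$ has a minimum at $x$ and contributes zero. So $dF_x\neq0$.
\end{proof}

\begin{lemma}\label{topology}
$M$ is a closed, simply connected, stably framed $11$-manifold immersed in $\R^{12}$. The projection $\pr:M\to W$ and the inclusion of $W_+=M\cap\{t\ge0\}$ in $M$ induce isomorphisms on $H_4$.
\end{lemma}

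\begin{proof}
By Lemma~\ref{retract}, the gradient of $F(x)-t^2$ does not vanish on $M$. So $M$ is a smooth hypersurface with trivial normal bundle in $U\times\R$, which is immersed in $\R^{12}$. This gives the stable framing.

The halves $t\ge0$ and $t\le0$ of $M$ project homeomorphically onto $W$, so $M$ is the double of $W$. By Lefschetz duality and Lemma~\ref{retract},
\begin{equation}\label{duality}
H_i(W,\de W)\cong H^{11-i}(K)=0\qquad\text{for }i\le4 .
\end{equation}
The cases $i=0,1$ show that $\de W$ is nonempty and connected. As $W$ is simply connected, so is $M$, by van Kampen's theorem. The case $i=4$ and excision give $H_4(M,W_+)=0$, so $H_4(W_+)\to H_4(M)$ is onto. Its composite with $\pr_*$ is an isomorphism, so both maps are isomorphisms.
\end{proof}

\subsection{Riemannian considerations}
Give $M$ the metric induced from $\R^{12}$.

\begin{lemma}\label{scale}
$M$ is appropriately scaled, and $\vol(M)=\Theta(\#K)$.
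\end{lemma}

\begin{proof}
Let $M_\sigma\subset\R^{12}$ be the part of $M$ over the chart $U_\sigma$. On that chart $F$ is the sum of $\chi\circ g_\tau$ over the $O(1)$ simplices $\tau$ meeting $\sigma$. So $M_\sigma$ is determined by the colors of the vertices of $\sigma$ and of these $\tau$, and only $O(1)$ hypersurfaces occur as $M_\sigma$.

The compact parts of the $M_\sigma$ over the closed $4$-neighborhoods of the $f(\sigma)$ cover $M$. A geodesic of length less than $1$ starting in such a part stays in $M_\sigma$. Compactness of these finitely many models now bounds the curvature and the injectivity radius, and gives $\vol(M)=O(\#K)$. Conversely, $W$ contains a unit ball in each chart and each point lies in $O(1)$ charts, so $\vol(M)\ge\vol(W)=\Omega(\#K)$.
\end{proof}

\begin{lemma}\label{four}
$\sys_4(M)=\Omega(\sys_4(K))$.
\end{lemma}

\begin{proof}
Give the simplices of $K$ their standard metrics. Let $\alpha$ be an essential smooth $4$-cycle in $M$. Its image $\alpha'$ under $r\circ\pr$ is an essential cycle in $K$ of area $O(\area\alpha)$.

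In each $5$-simplex, choose a point $a$ uniformly from the ball about the barycenter of half the inradius. Almost surely $a$ misses $\alpha'$. Radial projection from $a$ to the boundary multiplies $4$-area at $y$ by $O(|y-a|^{-4})$. The mean of this factor over $a$ is $O(1)$, uniformly in $y$, because $|a|^{-4}$ is locally integrable on $\R^5$. So suitable choices deform $\alpha'$ to a Lipschitz cycle $\alpha''$ in the $4$-skeleton, still of area $O(\area\alpha)$.

Within the $4$-skeleton, $\alpha''$ is homologous to a simplicial cycle, which is essential in $K$. Over each simplex of that cycle $\alpha''$ has odd degree, so it covers the simplex. Hence $\area\alpha''=\Omega(\sys_4(K))$.
\end{proof}

For the $7$-systole we leave the cycle where it is and translate $K$.

\begin{lemma}\label{seven}
$\sys_7(M)=\Omega(\cosys_4(K))$.
\end{lemma}

\begin{proof}
For $w\in\R^{11}$ with $|w|<1$ and $a\in K$ we have $F(a+w)\ge1$. Define
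\[
\iota_w:K\to W_+\subset M,\qquad \iota_w(a)=\Bigl(a+w,\sqrt{F(a+w)-\tfrac12}\,\Bigr).
\]
These maps are homotopic to $\iota_0$. By Lemmas~\ref{retract} and~\ref{topology} they induce isomorphisms on $H_4$, hence on $H^4$.

Let $\beta$ be an essential smooth $7$-cycle in $M$. The map $w\mapsto\iota_w(a)$ is a local diffeomorphism for each $a$. So for almost every $w$, the restriction of $\iota_w$ to each simplex is transverse to all simplices of $\beta$ and their faces. For a $4$-simplex $\tau$, let $I_w(\tau)$ be the number of intersections of $\iota_w(\tau)$ with $\beta$, counted in the domain of $\beta$. Modulo $2$, $I_w$ is a simplicial cocycle representing the pullback by $\iota_w$ of the Poincar\'e dual of $[\beta]$. That class is nonzero, so
\[
\sum_\tau I_w(\tau)\ge\cosys_4(K).
\]

Let $\beta_\tau$ be the part of $\beta$ over $U_\tau$. Each intersection counted by $I_w(\tau)$ is a preimage of $w$ under
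\[
\beta_\tau\times f(\tau)\to\R^{11},\qquad (y,a)\mapsto\pr(y)-a .
\]
This map is $1$-Lipschitz on each factor, so its Jacobian is at most $1$. By the area formula,
\[
\int_{|w|<1}I_w(\tau)\,dw\le\area(\beta_\tau)\cdot\area(f(\tau))=O(\area\beta_\tau).
\]
Sum over $\tau$. Since each point of $U$ lies in $O(1)$ charts, we get $\cosys_4(K)=O(\area\beta)$.
\end{proof}

\subsection{Proof of Theorems \ref{template} and \ref{main}}
Apply the construction of \S\ref{manifold} to the complex of Proposition~\ref{K}. Lemmas~\ref{retract} and~\ref{topology} give the topological assertions of Theorem~\ref{template}, including (3). Lemma~\ref{scale} gives (1) and (2), and Lemmas~\ref{four} and~\ref{seven} give (4).

Now take the codes of Theorem~\ref{codes}, and let $V=\vol(M)$. By (2), $V\to\infty$, $\log n=\Theta(\log V)$ and $n=\Omega(V/\log^2V)$. Both systoles are therefore $\Omega(n/\log n)=\Omega(V/\log^3V)$, which proves Theorem~\ref{main}. \qed

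\begin{note}
There are also LDPC CSS codes with $H_1\neq0$ and $d_X,d_Z=\Omega(n)$ \cite{PK2}. Using them improves $\log^6$ to $\log^4$.
\end{note}

\subsection{Reducing the Dimension}
Freedman and Hastings ask whether $11$ can be lowered. The proof above allows it.

\begin{thm}
Let $p\ge3$ and $q\ge p+2$. Theorems~\ref{main} and~\ref{template} hold with $p$, $q$, $p+q$ in place of $4$, $7$, $11$, and with constants depending also on $p$ and $q$. In particular, they hold for $(3,5)$-systoles of $8$-manifolds.
\end{thm}

\begin{proof}
Give $e_v$ dimension $p-1+j$ for $v\in E_j$, so that $\dim K\le p+1$, and map $K$ to $\R^{p+q}$. The dimensions were used in four places.
\begin{enumerate}
\item In \S\ref{complex}, $L_v$ is now $(p-2)$-connected. Since $p\ge3$, the Hurewicz map is onto in degrees $p-1$ and $p$, and $B$ has no cells of dimension $p$ or more.
\item Two simplices that meet have at most $2p+3\le p+q+1$ vertices, whose images in $\R^{p+q}$ are still affinely independent.
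\item The vanishing in \eqref{duality} holds for $i\le p$, since $q>\dim K$.
\item In Lemma~\ref{four}, $|a|^{-p}$ is locally integrable on $\R^{p+1}$. \qedhere
\end{enumerate}
\end{proof}

\section{Lifting}
Attaching maps have integer degrees, which is why \S\ref{complex} began with a complex over $\Z$. Hastings \cite{Has} has shown that an LDPC code need not be the mod $2$ reduction of a sparse integral complex. But we need to preserve only the homology and the two distances, and for that we may add qubits.

\subsection{A Sparse Lift After Adding Qubits}

\begin{lemma}\label{lift}
For every LDPC CSS code $\cC$ on $n$ qubits there is a sparse integral complex $E_2\to E_1\to E_0$, with at least $n$ and at most $O(n)$ basis elements, whose mod $2$ reduction has the same $H_1$, $d_Z$ and $d_X$ as $\cC$.
\end{lemma}

\begin{proof}
Discard redundant stabilizers, so that $\de$ is injective and $\de'$ is onto. This preserves sparsity, $\im\de$ and $\ker\de'$, and leaves $z=\dim C_2$ and $x=\dim C_0$ at most $n$. Let $A$ and $A'$ be the integer matrices with entries $0,1$ that reduce to $\de$ and $\de'$. Then $A'A=2R$ for a sparse integer matrix $R$. Let $E$ be
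\[
\Z^z\oplus\Z^n\xrightarrow{\ D\ }\Z^n\oplus\Z^x\xrightarrow{\ D'\ }\Z^x,\qquad
D=\begin{pmatrix}A&2I\\R&A'\end{pmatrix},\quad
D'=\begin{pmatrix}A'&-2I\end{pmatrix}.
\]
It is sparse, and $D'D=(A'A-2R,\ 2A'-2A')=0$. Modulo $2$, since $\de'$ is onto,
\[
\ker D'=\ker\de'\oplus C_0,\qquad \im D=\im\de\oplus C_0 .
\]
So $H_1$ and $d_Z$ are unchanged. The cocycles are $(\im D)^\perp=(\im\de)^\perp\oplus0$, and the coboundaries are $(\ker D')^\perp=(\ker\de')^\perp\oplus0$. So $d_X$ is unchanged too.
\end{proof}

\begin{note}
Lifting a differential and dividing its square by the modulus is a familiar device in commutative algebra; $R$ is the operator of Eisenbud \cite{E}. It also appears in \cite{Has}, as the error that a lift of $\cC$ itself would have to cancel.
\end{note}

\appendix
\section{Killing $\pi_1$ with a Product of Two Trees}\label{trees}
The cone on a graph is simply connected, but its apex has large degree. The following substitute plays the part of the decongestion lemma of \cite{FH}. The closest earlier construction is that of \cite{Y}, which interpolates between two binary trees through a sequence of trees and uses only $O(m\log m)$ cells. We spend one more logarithm and simply take the product of the trees. Paths change one coordinate at a time, as in row-column routing on a grid.

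\begin{lemma}\label{cone}
Let $P$ be a simplicial complex of bounded degree and dimension at most $2$, with $m\ge2$ vertices. Then $P$ is a subcomplex of a simply connected simplicial $2$-complex $B$ of bounded degree with $\#B=O(m\log^2m)$.
\end{lemma}

\begin{proof}
Let $T$ be the binary tree of depth $k=\lceil\log_2m\rceil$ with root $o$, and write $[u,v]$ for the arc in $T$ from $u$ to $v$. Label distinct leaves of $T$ by the vertices of $P$. Put
\[
Q=\bigcup_{(u,v)}\,[o,u]\times[o,v]\ \subset\ T\times T,
\]
where $(u,v)$ runs over the ordered pairs of equal or adjacent vertices of $P$. This complex has $O(mk^2)$ squares and at most $6$ edges at each vertex. Sliding both coordinates toward $o$ preserves each rectangle, so $Q$ is contractible. Divide each square into two triangles, and glue $P$ to $Q$ by identifying each vertex $u$ with $(u,u)$.

For each edge $uv$ of $P$, oriented arbitrarily, the arc
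\[
\gamma_{uv}=\bigl(\{u\}\times[u,v]\bigr)\cup\bigl([u,v]\times\{v\}\bigr)
\]
runs from $(u,u)$ to $(v,v)$ and has at most $4k$ edges. It lies in $Q$, because $[u,v]\subset[o,u]\cup[o,v]$. Every point of $\gamma_{uv}$ has $u$ or $v$ as a coordinate. Since $P$ has bounded degree, each point of $Q$ therefore lies on $O(1)$ of these arcs.

Form $B$ by attaching a disk along each simple closed curve $uv\cup\gamma_{uv}$. Triangulate the disk as a collar of triangles around a polygon cut up by a zigzag of diagonals. This takes $O(k)$ triangles, with $O(1)$ at each vertex. So $B$ has bounded degree and $\#B=O(mk^2)$. Finally, $B\simeq B/Q$. The quotient has a cell structure with one vertex whose $1$-cells are the edges of $P$, and each of these bounds its disk. Hence $B$ is simply connected.
\end{proof}

\end{document}
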